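\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\DeclareMathOperator*{\slim}{s-lim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ran}{Ran}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HS}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ac}{\operatorname{ac}}
\newcommand{\jap}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exs}[thm]{Examples}

\title[Long-range lattice scattering by half-spaces]{A half-space proof of long-range asymptotic completeness for discrete Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
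We give a short, self-contained proof of Tadano's theorem that wave operators with a time-independent modifier exist, are isometric and are complete for long-range perturbations of difference operators on $\Z^d$. All three assertions follow from the compactness of one operator, built from a momentum cutoff and the indicator function of a half-space. The only oscillatory integral estimate is a non-stationary phase bound, and the eikonal equation is solved exactly by one contraction argument.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq1$ and $\HS=\ell^2(\Z^d)$. This paper concerns the bounded self-adjoint operators
\begin{align*}
H_0u[x]=\sum_{z\in\Z^d}f[z]u[x-z],\qquad H=H_0+V,
\end{align*}
where $f$ is rapidly decreasing, $f[-z]=\overline{f[z]}$, and $V$ is multiplication by a bounded real function.

Put $\T^d=\R^d/2\pi\Z^d$; functions on $\T^d$ are also viewed as periodic functions on $\R^d$. The Fourier transform
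\begin{align*}
Fu(\xi)=(2\pi)^{-\frac d2}\sum_{x\in\Z^d}e^{-ix\cdot\xi}u[x]
\end{align*}
is unitary from $\HS$ onto $L^2(\T^d)$, and we write $g(D)=F^*gF$ for a function $g$ on $\T^d$. Then $H_0=h_0(D)$ with the smooth real function $h_0(\xi)=\sum_zf[z]e^{-iz\cdot\xi}$. Let $v=\nabla h_0$ be the velocity, let $A=\nabla^2h_0$, and set
\begin{align*}
\Omega=\{\xi\in\T^d\mid v(\xi)\neq0\},\qquad \mathcal T=h_0(\T^d\setminus\Omega).
\end{align*}
The compact set $\mathcal T$ consists of the threshold energies. With $\jap x=(1+|x|^2)^{1/2}$, our only hypothesis is the following.

\begin{ass}\label{ass}
The potential has a real smooth extension to $\R^d$, again called $V$, such that for some $\varepsilon\in(0,1]$ and every multi-index $\alpha$,
\begin{align*}
|\partial_x^\alpha V(x)|\leq C_\alpha\jap x^{-\varepsilon-|\alpha|},\quad x\in\R^d.
\end{align*}
\end{ass}

Since $\varepsilon$ may be decreased, we take $\varepsilon<1$ throughout. By a \emph{phase} we mean a function $\phi(x,\xi)=x\cdot\xi+\theta(x,\xi)$, where $\theta\in C^\infty(\R^d\times\Omega;\R)$ vanishes for $|x|\leq1$ and satisfies, for each compact $K\subset\Omega$,
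\begin{align}\label{phase}
|\partial_x^\alpha\partial_\xi^\beta\theta(x,\xi)|\leq C_{\alpha\beta K}\jap x^{1-\varepsilon-|\alpha|},\quad x\in\R^d,\ \xi\in K.
\end{align}
We put $\theta=0$ for $\xi\notin\Omega$; these values play no role. The Isozaki--Kitada modifier \cite{IK} with phase $\phi$ is
\begin{align}\label{J}
J_\phi u[x]=(2\pi)^{-\frac d2}\int_{\T^d}e^{i\phi(x,\xi)}Fu(\xi)\,d\xi .
\end{align}
The relevant phases are those which solve the eikonal equation
\begin{align}\label{eikonal}
h_0(\nabla_x\phi(x,\xi))+V(x)=h_0(\xi)
\end{align}
in outgoing and incoming regions. To describe such regions we write $\cos(x,y)=x\cdot y/(|x||y|)$.

We prove the following theorem of Tadano \cite{T1}. In it, $E_{H_0}$ and $E_H$ are the spectral measures and $\HS_{\ac}(H)$ is the absolutely continuous subspace.

\begin{thm}\label{main}
Let Assumption \ref{ass} hold. There is a phase $\varphi$ with the following properties. For each compact $K\subset\Omega$, it solves \eqref{eikonal} when $\xi\in K$, $|\cos(x,v(\xi))|\geq\frac12$ and $|x|\geq R_K$, for some $R_K$. For $J=J_\varphi$ and each Borel set $\Gamma\Subset h_0(\T^d)\setminus\mathcal T$, the operator $JE_{H_0}(\Gamma)$ is bounded, the limits
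\begin{align}\label{mWO}
W_J^\pm(\Gamma)=\slim_{t\to\pm\infty}e^{itH}Je^{-itH_0}E_{H_0}(\Gamma)
\end{align}
exist, and
\begin{enumerate}
\renewcommand{\labelenumi}{\roman{enumi})}
\item $HW_J^\pm(\Gamma)=W_J^\pm(\Gamma)H_0$;
\item $\|W_J^\pm(\Gamma)u\|=\|E_{H_0}(\Gamma)u\|$ for all $u\in\HS$;
\item $\Ran W_J^\pm(\Gamma)=E_H(\Gamma)\HS_{\ac}(H)$.
\end{enumerate}
\end{thm}

As in \cite{T1}, one modifier serves for both signs and all $\Gamma$. That paper also assumes that $v$ and $\det A$ vanish only on null sets, which we do not need.

\begin{exs}
The square lattice has $h_0(\xi)=-\sum_j\cos\xi_j$, and the triangular lattice has $h_0(\xi)=-\frac13(\cos\xi_1+\cos\xi_2+\cos(\xi_1-\xi_2))$. Degenerate symbols such as $h_0(\xi)=\cos\xi_1$ on $\T^2$ are covered as well.
\end{exs}

For the long-range theory on $\R^d$ we refer to \cite{DG,IK,Y}. On the square lattice, Nakamura \cite{N1} proved the existence of wave operators with time-dependent modifiers. The proof of Theorem \ref{main} in \cite{T1} adapts \cite{IK}. It obtains the phase from the Hamilton--Jacobi equation for a time-decaying potential, existence from the stationary phase method, isometry from Poisson summation and pseudodifferential calculus, and completeness from the method of Enss \cite{E}. Tadano later treated graphene \cite{T2} and general lattices \cite{T3}. The paper \cite{T3} already dispenses with the condition on $\det A$, for modifiers depending on the sign and on $\Gamma$. It relies on Mourre theory, radiation estimates, Kato smoothness, Fourier integral operator calculus and the phases constructed in \cite{N2}.

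Our argument is of Enss type. We localize the momentum by a function $g$ on whose support the velocity points roughly in a fixed direction $\omega$. The outgoing and incoming regions can then be taken to be the half-spaces $\{\pm\omega\cdot x\geq0\}$, with sharp indicator functions $\chi_\pm$. For auxiliary modifiers $J_\pm$ with the same wave operators $W^\pm$ as $J$, we show that
\begin{align}\label{intro key}
W^\pm(J_\pm g(D))^*\chi_\pm-g(D)\chi_\pm\quad\text{is compact.}
\end{align}
The estimate behind \eqref{intro key}, applied to the unit vector at the origin, gives existence. Applying \eqref{intro key} to unit vectors at distant sites gives isometry, because $(W^\pm)^*W^\pm$ commutes with translations. Applying its adjoint to $e^{-itH}\psi$ gives completeness. Thus we never compute $J^*J$, and we need no stationary phase expansion, symbolic calculus or resolvent estimate.

Several ingredients are classical. Completeness is derived from compactness statements like \eqref{intro key} in Mourre's and Davies's versions of the Enss method \cite{M,Da}, and White \cite{W} developed that method for Isozaki--Kitada modifiers. Separate modifiers $J_\pm$ on wide cones are standard \cite{Y,T3}. Solving the eikonal equation through orbits with given initial position and final momentum is also a known approach; see \cite{DG,DS}. The simplifications offered here are the reduction to half-spaces and to one kernel bound, the deduction of isometry from \eqref{intro key}, and a short treatment of those orbits.

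Section \ref{sec2} states the properties of phases and modifiers and proves the main estimate. Theorem \ref{main} is deduced in Section \ref{sec3}. Appendix \ref{appA} constructs the phases, and Appendix \ref{appB} proves the two lemmas of Section \ref{sec2}. No result of the works cited above is used.

\section{Preliminaries}\label{sec2}

All that we need from classical mechanics is the next statement, whose proof occupies Appendix \ref{appA}.

\begin{prop}\label{phases}
There are phases $\varphi_\pm=x\cdot\xi+\theta_\pm$ such that, for each compact $K\subset\Omega$ and some $R_K>1$, the function $\varphi_\pm$ solves \eqref{eikonal} on
\begin{align*}
\{(x,\xi)\mid\xi\in K,\ |x|\geq R_K,\ \pm\cos(x,v(\xi))\geq-\tfrac12\}.
\end{align*}
\end{prop}

Choose $\rho\in C^\infty(\R;[0,1])$ equal to $1$ on $[\frac14,\infty)$ and to $0$ on $(-\infty,-\frac14]$. The phase of Theorem \ref{main} is
\begin{align*}
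\varphi=x\cdot\xi+\rho(\cos(x,v(\xi)))\,\theta_++\bigl(1-\rho(\cos(x,v(\xi)))\bigr)\theta_- .
\end{align*}
It satisfies \eqref{phase} because the cutoff is homogeneous of degree $0$ in $x$ and $\theta_\pm=0$ for $|x|\leq1$. Moreover
\begin{align}\label{agree}
\varphi(x,\xi)=\varphi_\pm(x,\xi)\quad\text{if }\pm\cos(x,v(\xi))\geq\tfrac14,
\end{align}
so $\varphi$ solves \eqref{eikonal} in the region stated in the theorem. We set $J=J_\varphi$ and $J_\pm=J_{\varphi_\pm}$.

Let $S^m$ be the space of functions $a$ on $\Z^d\times\T^d$ which are smooth in $\xi$, vanish for $\xi$ outside some compact subset of $\Omega$ independent of $x$, and satisfy $|\partial_\xi^\beta a(x,\xi)|\leq C_\beta\jap x^m$ for all $\beta$. No regularity in $x$ is required, so sharp cutoffs in $x$ are allowed. For a phase $\phi$ and $a\in S^m$, put
\begin{align*}
I_\phi(a)u[x]=(2\pi)^{-\frac d2}\int_{\T^d}e^{i\phi(x,\xi)}a(x,\xi)Fu(\xi)\,d\xi .
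\end{align*}
Thus $I_\phi(g)=J_\phi g(D)$ for $g\in C_c^\infty(\Omega)$. We write $1_X$ for the indicator function of a set $X$, $\delta_y=1_{\{y\}}\in\HS$, and $\tau_zu[x]=u[x-z]$. The following two lemmas hold for an arbitrary phase $\phi$ and are proved in Appendix \ref{appB}.

\begin{lem}\label{lem1}
$(1)$ If $a\in S^m$, then $\jap x^{-m}I_\phi(a)$ is bounded on $\HS$. In particular, $I_\phi(a)$ is compact if $m<0$.

\noindent$(2)$ Let $a,b\in S^0$ and $c>0$, and let $a$ vanish for $\xi$ outside the compact set $K\subset\Omega$. Suppose that $X,Y\subset\Z^d$ and $t\in\R$ satisfy
\begin{align}\label{forbidden}
|x-y-tv(\xi)|\geq c|t|\quad\text{for all }\xi\in K
\end{align}
whenever $x\in X$ and $y\in Y$. Then, with $C$ independent of $X$, $Y$ and $t$,
\begin{align*}
\|1_XI_\phi(a)e^{-itH_0}I_\phi(b)^*1_Y\|\leq C\jap t^{-2}.
\end{align*}

\noindent$(3)$ If $g\in C_c^\infty(\Omega)$ and $G\subset\R^d$ is an open cone containing $v(\supp g)$, then
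\begin{align*}
\slim_{t\to\pm\infty}1_{\{\pm x\notin G\}}I_\phi(g)e^{-itH_0}=0 .
\end{align*}
\end{lem}

\begin{lem}\label{lem2}
Let $g,\tilde g\in C_c^\infty(\Omega;\R)$.

\noindent$(1)$ $[\tau_z,I_\phi(g)]$ is compact for every $z\in\Z^d$.

\noindent$(2)$ $HI_\phi(g)-I_\phi(g)H_0=I_\phi(s)$, where $s\in S^{-\varepsilon}$ and
\begin{align*}
s-\bigl(h_0(\nabla_x\phi)+V(x)-h_0(\xi)\bigr)g\in S^{-1-\varepsilon}.
\end{align*}

\noindent$(3)$ $I_\phi(\tilde g)I_\phi(g)^*-(\tilde gg)(D)$ is compact.
\end{lem}

For a unit vector $\omega\in\R^d$, define
\begin{align*}
\Omega_\omega=\Bigl\{\xi\in\Omega\Bigm|\Bigl|\frac{v(\xi)}{|v(\xi)|}-\omega\Bigr|<\frac12\Bigr\}.
\end{align*}
These open sets cover $\Omega$. For $\xi\in\Omega_\omega$ and $x\neq0$ we have
\begin{align}\label{angles}
\cos(v(\xi),\omega)>\tfrac78,\qquad|\cos(x,v(\xi))-\cos(x,\omega)|<\tfrac12 .
\end{align}
We call $g$ \emph{narrow}, with direction $\omega$, if $g\in C_c^\infty(\Omega_\omega;\R)$. By a partition of unity, every element of $C_c^\infty(\Omega;\R)$ is a finite sum of narrow functions. To a narrow $g$ with direction $\omega$ we attach the operators
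\begin{align*}
\chi_\pm=1_{\{\pm\omega\cdot x\geq0\}},\qquad P_\pm=I_{\varphi_\pm}(g)^*\chi_\pm .
\end{align*}
Explicitly,
\begin{align}\label{Pdelta}
FP_\pm\delta_y(\xi)=(2\pi)^{-\frac d2}e^{-i\varphi_\pm(y,\xi)}g(\xi)\quad\text{if }\pm\omega\cdot y\geq0,
\end{align}
and $P_\pm\delta_y=0$ otherwise. Here is the main estimate.

\begin{prop}\label{key}
Let $g$ be narrow. As $t\to\pm\infty$, the operators $e^{itH}J_\pm e^{-itH_0}P_\pm$ converge in norm, and the limit differs from $g(D)\chi_\pm$ by a compact operator.
\end{prop}

\begin{proof}
We treat the upper sign; for the lower one, reverse the signs of $t$ and of $\omega\cdot x$, $\omega\cdot y$ below. Write $I=I_{\varphi_+}$. Choose $\tilde g\in C_c^\infty(\Omega_\omega;\R)$ equal to $1$ on $\supp g$, and let $K=\supp\tilde g$. The operator in question is
\begin{align*}
Q(t)=e^{itH}I(\tilde g)e^{-itH_0}I(g)^*\chi_+ .
\end{align*}
By Lemma \ref{lem2} (3), $Q(0)-g(D)\chi_+$ is compact. By Lemma \ref{lem2} (2) for $\tilde g$,
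\begin{align*}
Q'(t)=ie^{itH}I(s)e^{-itH_0}I(g)^*\chi_+
\end{align*}
with $s\in S^{-\varepsilon}$, so $Q'(t)$ is compact and norm continuous in $t$. It therefore suffices to prove that $\|Q'(t)\|\leq Ct^{-1-\varepsilon}$ for $t\geq1$.

The amplitude $s$ vanishes for $\xi\notin K$; see \eqref{s}. Take $c>0$ with $\omega\cdot v\geq2c$ on $K$, and let $X=\{x\in\Z^d\mid\omega\cdot x<ct\}$. If $x\in X$, $\omega\cdot y\geq0$ and $\xi\in K$, then $\omega\cdot(y+tv(\xi)-x)\geq ct$. Hence Lemma \ref{lem1} (2) gives
\begin{align*}
\|1_XI(s)e^{-itH_0}I(g)^*\chi_+\|\leq Ct^{-2}.
\end{align*}
On the other hand, by \eqref{angles} and Proposition \ref{phases}, $\varphi_+$ solves \eqref{eikonal} for all $\xi\in K$ at all but finitely many lattice points with $\omega\cdot x\geq0$. Thus $\chi_+s\in S^{-1-\varepsilon}$ by Lemma \ref{lem2} (2). Outside $X$ we have $\chi_+=1$ and $|x|\geq ct$, so Lemma \ref{lem1} (1) gives
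\begin{align*}
\|(1-1_X)I(s)\|\leq(ct)^{-1-\varepsilon}\|\jap x^{1+\varepsilon}I(\chi_+s)\|\leq Ct^{-1-\varepsilon}.
\end{align*}
The two bounds together prove the estimate for $Q'(t)$.
\end{proof}

\begin{rem}
A free orbit starting at a point $y$ with $\omega\cdot y=0$ may spend a time of order $|y|$ in the region where $\varphi$ need not solve \eqref{eikonal}. For this reason our norm estimate, unlike that of \cite[Section 2]{T1}, concerns $J_\pm$ and not $J$. We pass to $J$ only in strong limits.
\end{rem}

\section{Proof of Theorem \ref{main}}\label{sec3}

Let $\DD$ be the space of $u\in\HS$ such that $\supp Fu$ is a compact subset of $\Omega$. Near each point of $\Omega$ one can use $h_0$ as a coordinate, so $\Omega\cap h_0^{-1}(N)$ is null for every null set $N\subset\R$. Hence $\DD\subset\HS_{\ac}(H_0)$. We shall use the fact that the time evolution of an absolutely continuous vector tends weakly to $0$, by the Riemann--Lebesgue lemma.

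By Lemma \ref{lem1} (1), $J_\phi1_K(D)$ is bounded for every phase $\phi$ and every compact $K\subset\Omega$. For $\Gamma$ as in the theorem, $h_0^{-1}(\overline\Gamma)$ is such a set. Therefore $\Ran E_{H_0}(\Gamma)\subset\DD$, and $JE_{H_0}(\Gamma)$ is bounded.

\subsection{Existence of modified wave operators}
Let $g$ be narrow. Since $\varphi_\pm(0,\xi)=0$, formula \eqref{Pdelta} gives $FP_\pm\delta_0=(2\pi)^{-d/2}g$. By Proposition \ref{key}, the limit
\begin{align}\label{W}
W^\pm u:=\lim_{t\to\pm\infty}e^{itH}J_\pm e^{-itH_0}u
\end{align}
exists when $Fu=g$, and so, by linearity, when $Fu\in C_c^\infty(\Omega)$. It then exists for all $u\in\DD$, because $Fu$ is an $L^2$-limit of smooth functions supported in a fixed compact subset of $\Omega$.

It remains to replace $J_\pm$ by $J$. Let $g$ be narrow with direction $\omega$, and let $G=\{x\neq0\mid\cos(x,\omega)>\frac34\}$. By \eqref{angles} and \eqref{agree}, $G$ contains $v(\supp g)$, and $\varphi(x,\xi)=\varphi_\pm(x,\xi)$ for $\pm x\in G$ and $\xi\in\supp g$. Therefore
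\begin{align*}
(J-J_\pm)g(D)e^{-itH_0}=1_{\{\pm x\notin G\}}\bigl(I_\varphi(g)-I_{\varphi_\pm}(g)\bigr)e^{-itH_0},
\end{align*}
which tends strongly to $0$ as $t\to\pm\infty$ by Lemma \ref{lem1} (3). Every $u\in\DD$ is a finite sum of vectors $g(D)u$ with $g$ narrow. Thus \eqref{W} also holds with $J$ in place of $J_\pm$. In particular the limits \eqref{mWO} exist, and $W_J^\pm(\Gamma)=W^\pm E_{H_0}(\Gamma)$.\qed

\subsection{Proof of the properties i), ii) and iii)}

\begin{proof}[Proof of i)]
A shift of $t$ in \eqref{W} gives
\begin{align}\label{intertwine}
e^{i\sigma H}W^\pm=W^\pm e^{i\sigma H_0},\quad\sigma\in\R,
\end{align}
on $\DD$. Multiply by $E_{H_0}(\Gamma)$ on the right and differentiate at $\sigma=0$.
\end{proof}

\begin{proof}[Proof of ii)]
Let $u\in\DD$, and take $\tilde g\in C_c^\infty(\Omega;\R)$ equal to $1$ on $\supp Fu$. Since $e^{-itH_0}u\to0$ weakly, Lemma \ref{lem2} (1) shows that for all $z\in\Z^d$,
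\begin{align*}
\|W^\pm\tau_zu\|&=\lim_{t\to\pm\infty}\|I_{\varphi_\pm}(\tilde g)\tau_ze^{-itH_0}u\|\\
&=\lim_{t\to\pm\infty}\|\tau_zI_{\varphi_\pm}(\tilde g)e^{-itH_0}u\|=\|W^\pm u\|.
\end{align*}
Fix an open set $U\Subset\Omega$ and consider the bounded operator $B=W^\pm1_U(D)$. We have just seen that $\tau_z^*B^*B\tau_z=B^*B$. A bounded operator commuting with all translations is a Fourier multiplier, so there is $m\in L^\infty(\T^d)$ such that
\begin{align*}
\|W^\pm u\|^2=\int m|Fu|^2\,d\xi\quad\text{if }\supp Fu\subset U .
\end{align*}
Let $g$ be narrow with direction $\omega$ and with support in $U$. By \eqref{Pdelta}, for $\pm\omega\cdot y\geq0$,
\begin{align*}
\|W^\pm P_\pm\delta_y\|^2=(2\pi)^{-d}\int mg^2\,d\xi,\qquad
\|g(D)\chi_\pm\delta_y\|^2=(2\pi)^{-d}\int g^2\,d\xi .
\end{align*}
Neither quantity depends on $y$. Let $|y|\to\infty$ within the half-space. Then $\delta_y\to0$ weakly, so $(W^\pm P_\pm-g(D)\chi_\pm)\delta_y\to0$ in norm by Proposition \ref{key}. The two quantities are therefore equal.

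Thus $\int(m-1)g^2\,d\xi=0$ for all $\omega$ and all $g\in C_c^\infty(U\cap\Omega_\omega;\R)$. By polarization, $m=1$ almost everywhere in each $U\cap\Omega_\omega$, and hence in $U$. As $U$ is arbitrary, $W^\pm$ is isometric on $\DD$, which proves ii).
\end{proof}

\begin{proof}[Proof of iii)]
Extend $W^\pm$ to $\overline\DD$ by continuity, and by zero to $\DD^\perp$. Then \eqref{intertwine} holds on $\HS$, so $W^\pm$ intertwines the spectral measures of $H_0$ and $H$. Together with ii) and $\DD\subset\HS_{\ac}(H_0)$, this shows that $\Ran W_J^\pm(\Gamma)$ is a closed subspace of $E_H(\Gamma)\HS_{\ac}(H)$.

Let $\psi\in E_H(\Gamma)\HS_{\ac}(H)$ be orthogonal to $\Ran W_J^+(\Gamma)$. We must show that $\psi=0$. First,
\begin{align*}
(W^+)^*\psi=(W^+)^*E_H(\Gamma)\psi=E_{H_0}(\Gamma)(W^+)^*\psi=W_J^+(\Gamma)^*\psi=0 .
\end{align*}
Put $\psi_t=e^{-itH}\psi$ and let $g$ be narrow. The operators $\chi_\pm g(D)-P_\pm^*(W^\pm)^*$ are compact by Proposition \ref{key}, and $\psi_t\to0$ weakly. Hence, for both signs, we have in norm
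\begin{align*}
\chi_\pm g(D)\psi_t=\chi_\pm I_{\varphi_\pm}(g)e^{-itH_0}(W^\pm)^*\psi+o(1),\quad t\to+\infty .
\end{align*}
For the upper sign, the first term on the right is zero. For the lower sign, it tends to $0$ by Lemma \ref{lem1} (3) with $G=\{\omega\cdot x>0\}$. The two half-spaces cover $\Z^d$, so $\|g(D)\psi_t\|\to0$ as $t\to+\infty$.

Now choose a real $\gamma\in C_c^\infty(\R\setminus\mathcal T)$ equal to $1$ on $\Gamma$. Then $\gamma\circ h_0$ is a finite sum of narrow functions, whence $\|\gamma(H_0)\psi_t\|\to0$. Since $V$ is compact, so is $\gamma(H)-\gamma(H_0)$, by polynomial approximation of $\gamma$. It follows that $\|\psi\|=\|\gamma(H)\psi_t\|\to0$, that is, $\psi=0$. For $W_J^-(\Gamma)$, let $t\to-\infty$ and exchange the roles of the two signs.
\end{proof}

\appendix

\section{Classical orbits and the construction of the phases}\label{appA}

We prove Proposition \ref{phases}. Replacing $(h_0,V)$ by $(-h_0,-V)$ preserves \eqref{eikonal} and reverses $v$, so it is enough to construct $\varphi_+$. Its gradient in $x$ will be the initial momentum of the orbit which starts at $x$ and has final momentum $\xi$.

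\medskip
\underline{Step 1}: The orbits. Fix $\xi_0\in\Omega$ and put $v_0=v(\xi_0)$. Choose $\delta\in(0,1)$ so that $|v(\eta)-v_0|\leq|v_0|/8$ for $|\eta-\xi_0|\leq2\delta$, and set
\begin{align*}
U=\{\xi\mid|\xi-\xi_0|<\delta\},\qquad
\mathcal C_R=\{x\mid|x|>R,\ \cos(x,v_0)>-\tfrac78\}.
\end{align*}
Let $\mathcal B$ be the Banach space of bounded continuous maps $[0,\infty)\to\R^d$, with the supremum norm. For $x\in\mathcal C_0$, $\xi\in U$ and $w\in\mathcal B$ with $\|w\|<\delta$, define
\begin{align*}
q(s)=x+\int_0^sv(\xi+w(\sigma))\,d\sigma,\qquad
\Psi(x,\xi,w)(t)=\int_t^\infty\nabla V(q(s))\,ds .
\end{align*}
The inequality $a^2+b^2-\frac74ab\geq\frac1{16}(a+b)^2$ gives $|x+sv_0|\geq\frac14(|x|+s|v_0|)$. Since $|q(s)-x-sv_0|\leq s|v_0|/8$, we obtain
\begin{align}\label{escape}
|q(s)|\geq\tfrac18(|x|+s|v_0|),\quad s\geq0 .
\end{align}

To estimate all derivatives at once, write $x=ry$, where $r\geq1$ is a parameter and $\frac12<|y|<2$. Every Fr\'echet derivative of $q(s)$ of positive order in $(y,\xi,w)$ is $O(r+s)$, because all derivatives of $v$ are bounded. By \eqref{escape}, $(\nabla^{j+1}V)(q(s))=O((r+s)^{-1-\varepsilon-j})$. The chain rule now shows that $\nabla V(q(s))$ and each of its derivatives in $(y,\xi,w)$ are $O((r+s)^{-1-\varepsilon})$. These bounds are uniform in $(y,\xi,w)$ and integrable in $s$. Hence $\Psi$ is a smooth $\mathcal B$-valued map, and
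\begin{align}\label{Psi}
\|\partial_{(y,\xi,w)}^k[\Psi(ry,\xi,w)]\|\leq C_kr^{-\varepsilon},\quad k=0,1,2,\dots
\end{align}

In particular there is $R\geq1$ such that $\|\Psi\|\leq\delta/2$ and $\|\partial_w\Psi\|\leq1/2$ for $x\in\mathcal C_R$. By the contraction principle, for $(x,\xi)\in\mathcal C_R\times U$ the equation
\begin{align}\label{fixed}
w=\Psi(x,\xi,w)
\end{align}
has exactly one solution with $\|w\|<\delta$. It is $O(r^{-\varepsilon})$ by \eqref{Psi}, and it is smooth in $(x,\xi)$ by the implicit function theorem. Apply a derivative $\partial^\mu$ in $(y,\xi)$, $\mu\neq0$, to \eqref{fixed}. This expresses $(1-\partial_w\Psi)\partial^\mu w$ as a finite sum of terms, each a derivative of $\Psi$ evaluated on derivatives of $w$ of order less than $|\mu|$, if any. Since $\|(1-\partial_w\Psi)^{-1}\|\leq2$, induction and \eqref{Psi} give $\partial^\mu w=O(r^{-\varepsilon})$ for all $\mu$. Returning to $x$, with $r=|x|$, we find that $\nu(x,\xi):=w(0)$ satisfies
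\begin{align}\label{nu}
|\partial_x^\alpha\partial_\xi^\beta\nu(x,\xi)|\leq C_{\alpha\beta}|x|^{-\varepsilon-|\alpha|},\quad(x,\xi)\in\mathcal C_R\times U .
\end{align}

With $p=\xi+w$, equation \eqref{fixed} gives Hamilton's equations $\dot q=v(p)$, $\dot p=-\nabla V(q)$. Also $p(t)\to\xi$ and $|q(t)|\to\infty$ as $t\to\infty$. Conservation of $h_0(p)+V(q)$ yields
\begin{align}\label{energy}
h_0(\xi+\nu(x,\xi))+V(x)=h_0(\xi).
\end{align}

\medskip
\underline{Step 2}: The field $\nu$ is a gradient in $x$. Introduce the symmetric matrices
\begin{align*}
A_t=A(p(t)),\qquad M(t)=\int_t^\infty\nabla^2V(q(s))\,ds=O(\jap t^{-1-\varepsilon}),
\end{align*}
and write $t\vee\sigma=\max(t,\sigma)$. Differentiating \eqref{fixed} in $x$ and exchanging the integrations, we see that the Jacobian matrix $Z(t)=\partial_xw(t)$ satisfies
\begin{align*}
Z(t)=M(t)+\int_0^\infty M(t\vee\sigma)A_\sigma Z(\sigma)\,d\sigma .
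\end{align*}
The integral operator here is $\partial_w\Psi$, acting on columns, and has norm at most $1/2$. By the Neumann series, $Z(0)$ is the sum of $M(0)$ and of the absolutely convergent integrals
\begin{align*}
\int_{[0,\infty)^n}M(t_1)A_{t_1}M(t_1\vee t_2)A_{t_2}\cdots M(t_{n-1}\vee t_n)A_{t_n}M(t_n)\,dt_1\cdots dt_n
\end{align*}
over $n\geq1$; for $n=1$ the integrand is $M(t_1)A_{t_1}M(t_1)$. Transposing an integrand merely reverses the order of $t_1,\dots,t_n$. Hence $\partial_x\nu=Z(0)$ is symmetric.

The set $\mathcal C_R$ is the product of a half-line and a spherical cap (a point if $d=1$), so it is simply connected. With $x_0=2Rv_0/|v_0|$, the line integral
\begin{align*}
\vartheta(x,\xi)=\int_{x_0}^x\nu(x',\xi)\cdot dx'
\end{align*}
therefore defines a smooth function on $\mathcal C_R\times U$ with $\nabla_x\vartheta=\nu$. It obeys the bounds \eqref{phase} there. For $\alpha\neq0$ this is \eqref{nu}. For $\alpha=0$, integrate \eqref{nu} along the shortest arc of the sphere from $x_0$ to $2Rx/|x|$ and then radially, using $\varepsilon<1$.

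\medskip
\underline{Step 3}: Patching. Choose a real $\zeta\in C^\infty(\R^d)$ which is supported in $\mathcal C_R$, is homogeneous of degree $0$ for large $|x|$, and equals $1$ near the set
\begin{align*}
\{x\mid|x|\geq2R,\ \cos(x,v_0)\geq-\tfrac34\}.
\end{align*}
For $\xi\in U$, the unit vectors along $v(\xi)$ and $v_0$ differ by at most $\frac14$. So this set contains every $x$ with $|x|\geq2R$ and $\cos(x,v(\xi))\geq-\frac12$.

As $\xi_0$ varies, the balls $U$ cover $\Omega$. Take a locally finite partition of unity $\{\kappa_j\}$ on $\Omega$ with $\kappa_j\in C_c^\infty(U_j;\R)$, where each $U_j$ is one of these balls. Mark the corresponding objects by the index $j$, and put
\begin{align*}
\theta_+(x,\xi)=\sum_j\kappa_j(\xi)\zeta_j(x)\vartheta_j(x,\xi).
\end{align*}
A compact $K\subset\Omega$ meets only finitely many of the sets $\supp\kappa_j$, so $\varphi_+=x\cdot\xi+\theta_+$ is a phase. Let $\delta_K$ be the smallest of the corresponding radii $\delta_j$.

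Suppose that $\xi\in K$, $\cos(x,v(\xi))\geq-\frac12$ and $|x|\geq R_K$, with $R_K$ large. For each $j$ with $\kappa_j(\xi)\neq0$, we then have $\zeta_j=1$ near $x$ and $\|w_j\|\leq C|x|^{-\varepsilon}<\delta_K$. Equation \eqref{fixed} does not depend on $j$, so these $w_j$ coincide by uniqueness. Consequently $\nabla_x\theta_+(x,\xi)$ is the common value of the $\nu_j(x,\xi)$, and \eqref{energy} is the eikonal equation for $\varphi_+$.\qed

\section{Proofs of Lemmas \ref{lem1} and \ref{lem2}}\label{appB}

Throughout, $\phi=x\cdot\xi+\theta$ is a phase and $I=I_\phi$.

\subsection{Proof of Lemma \ref{lem1}}
Let $a,b,c,K$ be as in (2). For $x,y\in\Z^d$ and $t\in\R$, put
\begin{align*}
k_t(x,y)&=(2\pi)^{-d}\int_{\T^d}e^{i\Phi(\xi)}a(x,\xi)\overline{b(y,\xi)}\,d\xi,\\
\Phi(\xi)&=(x-y)\cdot\xi-th_0(\xi)+\theta(x,\xi)-\theta(y,\xi).
\end{align*}
We claim that
\begin{align}\label{kernel}
|k_t(x,y)|\leq C\jap t^{-2}\jap{x-y}^{-d-1}\quad\text{whenever \eqref{forbidden} holds.}
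\end{align}
Let $\lambda=|x-y|+|t|$. Since $k_t(x,y)$ is bounded, we may assume that $\lambda$ is large. By \eqref{forbidden}, on $K$ we have
\begin{align*}
\lambda\leq|x-y-tv(\xi)|+(1+\max|v|)|t|\leq C|x-y-tv(\xi)| .
\end{align*}
The integral of $\jap\cdot^{-\varepsilon}$ over any segment of length $\ell$ is at most $\int_{-\ell/2}^{\ell/2}|\sigma|^{-\varepsilon}d\sigma=C\ell^{1-\varepsilon}$. Hence \eqref{phase} with $|\alpha|=1$ gives
\begin{align*}
|\partial_\xi^\beta(\theta(x,\xi)-\theta(y,\xi))|\leq C_\beta\lambda^{1-\varepsilon},\quad\xi\in K .
\end{align*}
For large $\lambda$ it follows that, on $K$, $|\nabla\Phi|\geq\lambda/C$ and $|\partial^\beta\nabla\Phi|\leq C_\beta\lambda$. The operator $L=-i|\nabla\Phi|^{-2}\nabla\Phi\cdot\nabla_\xi$ fixes $e^{i\Phi}$, and its coefficients are $O(\lambda^{-1})$ on $K$ together with all their derivatives. Both $e^{i\Phi}$ and $\nabla\Phi$ are periodic, so integration by parts produces no boundary terms. Doing it $d+3$ times gives $k_t(x,y)=O(\lambda^{-d-3})$, which proves \eqref{kernel}.

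(1) Since $\jap x^{-m}I(a)=I(\jap x^{-m}a)$ and $\jap x^m$ is compact for $m<0$, it suffices to prove boundedness for $m=0$. Define $e_y\in\HS$ by
\begin{align*}
Fe_y(\xi)=(2\pi)^{-\frac d2}e^{-i\phi(y,\xi)}\overline{a(y,\xi)}.
\end{align*}
Then $I(a)u[x]=(u,e_x)$, and $(e_y,e_x)=k_0(x,y)$ with $b=a$. Condition \eqref{forbidden} always holds for $t=0$. So \eqref{kernel} and Young's inequality give $\|\sum_yu[y]e_y\|^2\leq C\|u\|^2$ for finitely supported $u$. Thus $\delta_y\mapsto e_y$ extends to a bounded operator, whose adjoint is $I(a)$.

(2) The matrix of $I(a)e^{-itH_0}I(b)^*$ is $k_t(x,y)$. Apply \eqref{kernel} and Young's inequality.

(3) The operators are uniformly bounded, so it suffices to test them on each $\delta_z$. Choose $b\in C_c^\infty(\Omega)$ equal to $e^{iz\cdot\xi}$ on $\supp g$. Since $\phi(0,\xi)=0$,
\begin{align*}
I(g)e^{-itH_0}\delta_z=I(g)e^{-itH_0}I(b)^*\delta_0 .
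\end{align*}
If $\pm x\notin G$ and $\pm t>0$, then $x/t\notin G$, so the distance from $x/t$ to the compact set $v(\supp g)$ is at least some fixed $c>0$. Now use (2) with $X=\{\pm x\notin G\}$ and $Y=\{0\}$.\qed

\subsection{Proof of Lemma \ref{lem2}}
Put $\Delta_z(x,\xi)=\theta(x-z,\xi)-\theta(x,\xi)$. Combine Taylor's formula and \eqref{phase} with the inequality $\jap{x-\sigma z}^{-1}\leq\sqrt2\jap z\jap x^{-1}$, $0\leq\sigma\leq1$. For $\xi\in\supp g$, this gives
\begin{align*}
|\partial_\xi^\beta\Delta_z|\leq C_\beta\jap z^2\jap x^{-\varepsilon},\qquad
|\partial_\xi^\beta(\Delta_z+z\cdot\nabla_x\theta)|\leq C_\beta\jap z^4\jap x^{-1-\varepsilon}.
\end{align*}
As $\theta$ is real, it follows that
\begin{align}\label{Taylor}
(e^{i\Delta_z}-1)g\in S^{-\varepsilon},\qquad
(e^{i\Delta_z}-e^{-iz\cdot\nabla_x\theta})g\in S^{-1-\varepsilon},
\end{align}
and each constant $C_\beta$ in these classes grows at most polynomially in $z$.

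(1) By the definition of $I$,
\begin{align*}
[\tau_z,I(g)]=I\bigl(e^{-iz\cdot\xi}(e^{i\Delta_z}-1)g\bigr).
\end{align*}
This is compact by \eqref{Taylor} and Lemma \ref{lem1} (1).

(2) Since $H_0=\sum_zf[z]\tau_z$, the last identity gives $HI(g)-I(g)H_0=I(s)$ with
\begin{align}\label{s}
s=\sum_{z\in\Z^d}f[z]e^{-iz\cdot\xi}(e^{i\Delta_z}-1)g+Vg .
\end{align}
By the definition of $h_0$,
\begin{align*}
s-\bigl(h_0(\nabla_x\phi)+V(x)-h_0(\xi)\bigr)g=\sum_{z\in\Z^d}f[z]e^{-iz\cdot\xi}(e^{i\Delta_z}-e^{-iz\cdot\nabla_x\theta})g .
\end{align*}
Both assertions follow from \eqref{Taylor} and the rapid decay of $f$.

(3) The matrix entry of $I(\tilde g)I(g)^*-(\tilde gg)(D)$ at $(x,x-z)$ is
\begin{align*}
c_z[x]=(2\pi)^{-d}\int_{\T^d}e^{iz\cdot\xi}(e^{-i\Delta_z(x,\xi)}-1)\tilde g(\xi)g(\xi)\,d\xi .
\end{align*}
For fixed $z$ it tends to $0$ as $|x|\to\infty$, so multiplication by $c_z$ is compact. The bound \eqref{kernel} at $t=0$, applied to the phases $\phi$ and $x\cdot\xi$, gives $\sup_x|c_z[x]|\leq C\jap z^{-d-1}$. The operator is therefore the norm convergent sum $\sum_zc_z\tau_z$ of compact operators.\qed

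\end{document}
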